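\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[textwidth=6.8in,textheight=9.6in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\F}{\mathscr{F}^s}
\newcommand{\wt}{\widetilde}

\begin{document}
\begin{center}
\textbf{\large SMOOTH BIAXIAL TORI AND PRESCRIBED SPLIT CORES\\[2pt] IN LIMITING LANDAU-DE GENNES THEORY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

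\noindent\textbf{ABSTRACT:} We consider the low-temperature limit of the Landau-de Gennes energy on a ball with radial anchoring. For every value $\mu\ge0$ of the bulk parameter we construct an axially symmetric solution which is smooth on the closed ball and has a biaxial torus. More generally, we prescribe the singular points on the axis. This gives split-core weak solutions of every length, with exactly two singular points. For $0\le\mu\le1/10$ we also prove that every energy minimizer in the symmetry class of Y.~Yu is smooth. In this range there is therefore no split-core minimizer.

\section{INTRODUCTION}

In Landau-de Gennes theory \cite{dG} the local state of a nematic liquid crystal is a real symmetric traceless $3\times3$ matrix. Radial anchoring on the surface of a spherical droplet forces a defect inside. Three shapes have been proposed for its core. They are the radial hedgehog, a ring surrounded by a biaxial torus \cite{PT}, and a split core \cite{MG}, which is a segment of the axis with a point defect at each end. We study the last two in the low-temperature limit. There the matrix has constant norm and the energy depends on one parameter $\mu\ge0$.

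Theorem 1.5 of Yu \cite{Yu} states that, in a class $\F$ of maps with axial and reflection symmetry, this energy has both a torus minimizer and a split-core minimizer. It also states that minimizers tend to the hedgehog as $\mu\to\infty$. The torus solution of \cite{Yu} may have singular points on the axis. For the split-core solution, only the parity of their number on each half-axis is given. The solutions of Tai and Yu \cite{TY} at finite temperature may likewise have extra zeros.

Dipasquale, Millot and Pisante \cite{DMP1,DMP2,DMP3} developed the regularity theory of the same energy. They obtained smooth torus solutions, and also singular minimizers, after deforming the boundary values or the domain. For the ball with radial anchoring they expect axially symmetric minimizers to be smooth, and they call this a major open problem \cite{DMP2}. Di Fratta, Slastikov and Zarnescu \cite{DSZ} recently settled the case $\mu=0$ with computer assistance, by showing that the unrestricted minimizers, which are smooth, are axially symmetric. Compactness then gives smoothness of the axially symmetric minimizers on an unspecified interval of small $\mu$. For general $\mu$, to our knowledge, even the existence of a smooth axially symmetric solution was open.

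\subsection{AXIALLY SYMMETRIC FORMULATION}

We keep the notation of \cite{Yu}, but allow two of the components to be complex. Let $(\rho,\theta,z)$ and $(r,\varphi,\theta)$ be cylindrical and spherical coordinates on the unit ball $B_1$, and let $l_3$ be the $z$-axis. Put
\[
\D=\{(\rho,z):\rho>0,\ \rho^2+z^2<1\},\qquad \D^+=\D\cap\{z>0\},\qquad T=\D\cap\{z=0\}.
\]
The curved part of $\p\D^+$ is called the arc. We write $D=(\p_\rho,\p_z)$, and $\iint$ denotes integration in $d\rho\,dz$. The symbols $\nabla$ and $\Delta$ refer to $\mathbb R^3$.

Identify $\mathbb R^5$ with $\mathbb C\times\mathbb R\times\mathbb C$. A map $u=(u_1,u_2,u_3)=(p+iq,\,u_2,\,a+ib)$ from $\D$ to $\mathbb S^4$ determines the map $L[u]=(u_1e^{2i\theta},u_2,u_3e^{i\theta})$ on $B_1$. In the frame $(e_\rho,e_\theta,e_z)$ the corresponding order parameter is
\begin{equation}\label{Q}
\mathscr Q=\frac12\begin{pmatrix}p-u_2/\sqrt3&q&a\\ q&-p-u_2/\sqrt3&b\\ a&b&2u_2/\sqrt3\end{pmatrix}.
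\end{equation}
Its determinant is a positive multiple of
\begin{equation}\label{P}
P(u)=-u_2|u_1|^2+\tfrac13u_2^3+\tfrac12u_2|u_3|^2+\tfrac{\sqrt3}2\,p\,(a^2-b^2)+\sqrt3\,abq .
\end{equation}
We have $P(L[u])=P(u)$ and $|3P|\le1$ on $\mathbb S^4$. Moreover $3P=\pm1$ exactly when $2\mathscr Q=\pm\sqrt3\,(\xi\otimes\xi-\frac13\mathbf I_3)$ for a unit vector $\xi$. The limiting energy is
\[
E_\mu[u]=\int_{B_1}|\nabla L[u]|^2+\sqrt2\,\mu\,(1-3P(u)),\qquad |\nabla L[u]|^2=|Du|^2+\frac{4|u_1|^2+|u_3|^2}{\rho^2}.
\]
The boundary values are those of the hedgehog
\[
U^*=\Big(\tfrac{\sqrt3}2\sin^2\varphi,\ \tfrac32\cos^2\varphi-\tfrac12,\ \sqrt3\sin\varphi\cos\varphi\Big),
\]
whose energy is $24\pi$. The Euler-Lagrange problem for $w=L[u]$ is
\begin{equation}\label{EL}
-\Delta w=|\nabla w|^2w+\frac{3\mu}{\sqrt2}\big(\nabla_wP(w)-3P(w)\,w\big)\ \text{ in }B_1,\qquad w=L[U^*]\ \text{ on }\p B_1 .
\end{equation}

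\subsection{SOME DEFINITIONS}

\begin{definition}
The space $\G$ consists of the maps $u:\D\to\mathbb S^4$ of finite energy which equal $U^*$ on $\p B_1$, and for which $p,u_2,b$ are even in $z$ and $q,a$ are odd in $z$. The space $\F$ consists of the maps in $\G$ with $b=q=0$.
\end{definition}

The tensor fields in $\G$ are those equivariant under the rotations about $l_3$ and the half-turn about the $x_1$-axis. Adding the reflections in vertical planes gives $\F$, which is the class used in \cite{Yu}.

For $u\in\G$ we have $2|\p_\rho u_2|\le\rho|\p_\rho u|^2+(1-u_2^2)/\rho$, and the right side is integrable on $\D$. Hence for almost every $z$ the \emph{axis value} $u_2(0,z)=\lim_{\rho\to0}u_2(\rho,z)$ exists and equals $\pm1$.

\begin{definition}
A point is positive uniaxial, negative uniaxial or biaxial according as $3P=1$, $3P=-1$ or $|3P|<1$ there. A biaxial torus is an open solid torus which is uniaxial on a core circle and biaxial elsewhere. A split core is a negative uniaxial open segment of $l_3$ whose end-points are singular, and near each point of which all points off $l_3$ are biaxial.
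\end{definition}

For a finite set $\Sigma\subset(0,1)$, possibly empty, we put
\[
\sigma(z)=(-1)^{\#\{h\in\Sigma\,:\,h>|z|\}},\qquad \mathscr S=\{(0,0,\pm h):h\in\Sigma\}.
\]

\subsection{MAIN RESULTS AND STRUCTURE OF THE ARTICLE}

\begin{theorem}\label{thmA}
Let $\mu\ge0$ and let $\Sigma\subset(0,1)$ be finite. There is $u\in\G$ such that $w=L[u]$ is a weak solution of \eqref{EL} with the following properties.
\begin{enumerate}[(1).]
\item $w$ is smooth on $\overline{B_1}\setminus\mathscr S$, analytic in $B_1\setminus\mathscr S$, and discontinuous at every point of $\mathscr S$. Its axis value is $\sigma$, and $u$ minimizes $E_\mu$ among the maps in $\G$ with this axis value.
\item The negative uniaxial points off $l_3$ form finitely many circles in the plane $z=0$. Each circle is the core of a biaxial torus. If $\sigma(0)=1$, there is at least one circle around which the director is non-orientable.
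\item If $\Sigma=\{h\}$, then $w$ has exactly two singular points, and the segment between them is a split core.
\item If $\Sigma=\emptyset$, then $w$ is smooth on $\overline{B_1}$, has a biaxial torus, and minimizes $E_\mu$ among all maps in $\G$ that are continuous on $\overline{B_1}$. As $\mu\to\infty$, these solutions converge to $L[U^*]$ strongly in $H^1(B_1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmB}
Let $0\le\mu\le1/10$, and let $u$ be any minimizer of $E_\mu$ in $\F$. Then $L[u]$ is smooth on $\overline{B_1}$, is positive uniaxial on the whole vertical diameter, and has a biaxial torus. In particular no minimizer has a split core.
\end{theorem}

The proof of Theorem \ref{thmB} can be checked by hand and does not use \cite{DSZ}. It shows that the split-core assertion of \cite[Theorem 1.5]{Yu} fails for $\mu\le1/10$. The proof of \cite[Proposition 2.1]{Yu} assumes that the equation for $u_1$ holds across $T$. But $u_1^2+u_2^2=1$ on $T$, so an active obstacle for $u_2$ also restricts the variations of $u_1$. We believe that this is where the argument breaks down. No result of \cite{Yu} is used below.

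We do not prove the full conjecture of \cite{DMP2}. Smoothness of the minimizers in $\F$ for all $\mu>1/10$ remains open. We also do not show that the solutions of Theorem \ref{thmA} have $b=q=0$, or that the singular ones are stationary with respect to moving their singular points.

To prove Theorem \ref{thmA} we charge $8\pi$ for each unit length of axis on which $u_2\ne\sigma$. This is the relaxed energy of Bethuel, Brezis and Coron \cite{BBC}. Hardt, Lin and Poon \cite{HLP} used it to prescribe singularities of axially symmetric harmonic maps into $\mathbb S^2$; in their setting additional singular points of degree zero may survive. The new ingredient here is an estimate which excludes all such points. In a weighted stereographic coordinate $y$, the relaxed energy density has the denominator $(\rho^2+|y|^2)^2$. We enlarge it by replacing one component $y_b$ by $(y_b^2+\delta^2\zeta^2)^{1/2}$. Square-root competitors of this kind are familiar from convexity arguments for sphere-valued maps, and one is used in \cite[Theorem B]{DSZ}. We need the component $b$ because $a$ is forced to vanish on $T$.

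Section II introduces the relaxed energy. Section III proves regularity on the axis, and Section IV completes the proof of Theorem \ref{thmA}. Section V proves Theorem \ref{thmB}.

\section{RELAXED ENERGY AND REGULARITY OFF THE AXIS}

We use the following form of $\varepsilon$-regularity. It is contained in \cite[Section 2]{DMP1} and goes back to Evans \cite{Ev}; see also \cite{RS}. No stationarity is needed, because smallness is assumed on all balls.

\begin{prop}\label{eps}
Let $w\in H^1(B_1;\mathbb S^4)$ be a weak solution of \eqref{EL} and let $x_0\in\overline{B_1}$. Suppose that
\[
\sup\Big\{\frac1r\int_{B_r(x)\cap B_1}|\nabla w|^2\ :\ B_r(x)\subset B_R(x_0)\Big\}\longrightarrow0\qquad\text{as }R\to0 .
\]
Then $w$ is smooth in a neighborhood of $x_0$ in $\overline{B_1}$. It is analytic near $x_0$ if $x_0\in B_1$.
\end{prop}

For $u\in\G$ define
\[
E^\sigma_\mu[u]=E_\mu[u]+16\pi\,\big|\{z\in(0,1):u_2(0,z)\ne\sigma(z)\}\big| .
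\]
Let $e=(0,1,0)$ and
\[
\cD[u]=|\p_zu|^2+\Big|\p_\rho u+\frac\sigma\rho\,(e-u_2u)\Big|^2+\frac{3|u_1|^2}{\rho^2}.
\]
Since $|e-u_2u|^2=1-u_2^2$, expanding the square gives
\begin{equation}\label{bog}
\rho\,\cD[u]=\rho\,|\nabla L[u]|^2+2\sigma\,\p_\rho u_2 .
\end{equation}
Integrating along horizontal segments, we obtain
\begin{equation}\label{rel}
\frac{E^\sigma_\mu[u]}{4\pi}=\iint_{\D^+}\rho\,\Big(\cD[u]+\sqrt2\,\mu\,(1-3P(u))\Big)+2\int_0^1\Big(1-\sigma(z)\,\frac{3z^2-1}2\Big)dz .
\end{equation}
The right side is lower semicontinuous under weak $H^1$-convergence of $L[u]$, and $E^\sigma_\mu\ge E_\mu$. Hence $E^\sigma_\mu$ has a minimizer in $\G$. Replacing $a,b,q$ by their absolute values in $\D^+$ preserves $u_2$ and the Dirichlet energy, and it does not decrease $P$. We may therefore choose a minimizer with
\begin{equation}\label{sign}
a\ge0,\qquad b\ge0,\qquad q\ge0\qquad\text{in }\D^+.
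\end{equation}

\begin{lemma}\label{off}
Let $u$ minimize $E_\mu^\sigma$ in $\G$, or $E_\mu$ in $\F$.
\begin{enumerate}[(1).]
\item $w=L[u]$ is a weak solution of \eqref{EL}. It is smooth on $\overline{B_1}\setminus l_3$ and analytic in $B_1\setminus l_3$.
\item If $b\equiv q\equiv0$, then $p\ge0$ and $a\ge0$ in $\D^+$.
\item If \eqref{sign} holds, then $a>0$ in $\D^+$, and each of $b,q$ is positive in $\D^+$ or vanishes identically.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Equivariant variations supported off $l_3$ do not change the axis value. Averaging a test field over the compact symmetry group shows that $w$ is a weak solution in $B_1\setminus l_3$. The axis has zero capacity and $w\in H^1\cap L^\infty$, so $w$ is a weak solution in $B_1$.

Let $x$ have distance $\rho$ from $l_3$, and let $r<\rho/2$. There are at least $c\rho/r$ disjoint rotations of $B_r(x)$ about $l_3$, where $c>0$ is universal. If $\mathcal T$ is the solid torus swept out by $B_r(x)$, it follows that
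\begin{equation}\label{rot}
\frac1r\int_{B_r(x)\cap B_1}|\nabla w|^2\le\frac C\rho\int_{\mathcal T\cap B_1}|\nabla w|^2 .
\end{equation}
Thus Proposition \ref{eps} applies at every point off $l_3$, which proves (1).

In case (2), replacing $p,a$ by $|p|,|a|$ in $\D^+$ gives another minimizer. It agrees with $u$ near the open arc, and hence everywhere by analyticity.

In case (3), the terms $bq$, $aq$ and $ab$ in the equations for $a$, $b$ and $q$ are non-negative. Therefore, with $C=C(\mu)\ge0$,
\begin{equation}\label{super}
\big(-\Delta+\rho^{-2}+C\big)a\ge0,\qquad\big(-\Delta+\rho^{-2}+C\big)b\ge0,\qquad\big(-\Delta+4\rho^{-2}+C\big)q\ge0
\end{equation}
in $\D^+$. The strong maximum principle gives (3).
\end{proof}

\begin{lemma}\label{axis}
Let $w=L[u]$ be as in Lemma \ref{off} and let $x_0\in l_3\cap\overline{B_1}$. Put $n=1-u_2$ or $n=1+u_2$, with the first choice if $x_0$ is a pole. For $x\in l_3$ near $x_0$ and small $R$, let $\phi$ be a cutoff function supported in $B_{2R}(x)$, with $\phi=1$ on $B_R(x)$ and $|\nabla\phi|\le2/R$. Then
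\begin{equation}\label{cacc}
\int_{B_1}\phi^2|\nabla w|^2\le C\int_{B_1}\phi^2\,n\,|\nabla w|^2+\frac C{R^2}\int_{B_{2R}(x)\cap B_1}n+CR^3 .
\end{equation}
If the left side is $o(R)$ as $R\to0$, uniformly for $x\in l_3$ near $x_0$, then $w$ is smooth near $x_0$.
\end{lemma}

\begin{proof}[\bf Proof]
If $x_0$ is a pole, let $G=L[U^*]$. Otherwise let $G$ be the one of $\pm e$ for which $|w-G|^2=2n$. In both cases $G$ is Lipschitz near $x_0$, and
\[
2w\cdot(w-G)=|w-G|^2\le4n+C\rho^2 .
\]
Testing \eqref{EL} with $\phi^2(w-G)$ and using Young's inequality gives \eqref{cacc}.

For the last assertion consider a ball $B_r(x)$, and let $x'$ be the projection of $x$ to $l_3$ and $\rho=|x-x'|$. If $r\ge\rho/2$, the ball lies in $B_{3r}(x')$. If $r<\rho/2$, use \eqref{rot} and $\mathcal T\subset B_{2\rho}(x')$. So Proposition \ref{eps} applies at $x_0$.
\end{proof}

\section{REGULARITY ON THE AXIS}

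In this section $u$ is a minimizer of $E_\mu^\sigma$ in $\G$ satisfying \eqref{sign}. We write $w=L[u]$, $\cD=\cD[u]$ and $n=1-\sigma u_2$. Our aim is the following result.

\begin{prop}\label{reg}
The map $w$ is smooth near every point of $(l_3\cap\overline{B_1})\setminus\mathscr S$, and $u_2=\sigma$ at these points.
\end{prop}

Fix a component $I=(\alpha,\beta)$ of $(0,1)\setminus\Sigma$. Put
\[
\Omega=\D^+\cap\{z\in I\},\qquad d(z)=\min\{1,\operatorname{dist}(z,\Sigma)\},
\]
so that $d\equiv1$ if $\Sigma$ is empty. Proposition \ref{reg} rests on a weighted estimate.

\begin{lemma}\label{key}
For every $\varepsilon>0$ the function $n\cD/\rho$ is integrable on $\Omega\cap\{d>\varepsilon\}$. Moreover there is $g\in L^1(0,1)$ such that $n^2/\rho\le g(\rho)$ on this set.
\end{lemma}

\begin{proof}[\bf Proof of Proposition \ref{reg}]
Let $x_0\in(l_3\cap\overline{B_1})\setminus\mathscr S$. The functions $n$ and $\cD$ are even in $z$, so Lemma \ref{key} controls them in a neighborhood of $x_0$ in $B_1$. The definition of $\cD$ and the bound $1-u_2^2\le2n$ give
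\[
n|\nabla w|^2\le2n\cD+6n^2/\rho^2 .
\]
Put $\gamma(R)=\int_0^{2R}g$, and let $B=B_{2R}(x)\cap B_1$ with $x\in l_3$ near $x_0$. Lemma \ref{key} and the Cauchy-Schwarz inequality yield
\[
\int_Bn\cD\le4R^2\int_B\frac{n\cD}{\rho^2}\le CR^2,\qquad\int_B\frac{n^2}{\rho^2}\le CR\,\gamma(R),\qquad\frac1{R^2}\int_Bn\le CR\sqrt{\gamma(R)} .
\]
The right side of \eqref{cacc} is therefore $o(R)$ uniformly in $x$, and $w$ is smooth near $x_0$. Since $n^2/\rho\le g(\rho)$, the continuous function $n$ vanishes on the axis near $x_0$.
\end{proof}

The rest of the section proves Lemma \ref{key}.

\subsection{COMPARISON MAPS}

Since $a>0$, we have $n>0$ in $\Omega$. There we define
\[
y=(y_1,y_3)=\frac\rho n\,(u_1,u_3)\in\mathbb C^2,\qquad M=\rho^2+|y|^2=\frac{2\rho^2}n,\qquad\Gamma=|Dy|^2+\frac{3|y_1|^2}{\rho^2},
\]
and we write $y_3=y_a+iy_b$. The function $Y=y/\rho$ is the stereographic projection of $u$ from $\sigma e$. In this coordinate the metric of $\mathbb S^4$ is $4|dY|^2/(1+|Y|^2)^2$, and the vector field $\sigma(e-u_2u)$ becomes the dilation field $Y$. Since $\p_\rho Y+Y/\rho=\p_\rho y/\rho$, we find
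\begin{equation}\label{y}
\rho\,\cD=\frac{4\rho^3\,\Gamma}{M^2},\qquad\frac{\rho^3}{M^2}=\frac{n^2}{4\rho},\qquad\frac{\rho\,|y|^2}{M^2}=\frac{1-u_2^2}{4\rho}.
\end{equation}
The first and third of these functions are integrable on $\Omega$.

\begin{lemma}\label{comp}
Let $\wt y$ be obtained from $y$ by increasing either $y_a$ or $y_b$. Let $\wt u$ be the corresponding map on $\Omega$, extended by $u$ to $\D^+$. Suppose that $\wt u$ is locally Lipschitz on $\overline{\D^+}\cap\{\rho>0\}$, equals $U^*$ on the arc, and has $\wt a=\wt q=0$ on $T$. Then, with $C=C(\mu)$,
\[
\iint_\Omega\frac{\rho^3\,\Gamma}{M^2}\le\iint_\Omega\frac{\rho^3\,\wt\Gamma}{\wt M^2}+C\iint_\Omega\rho^3\Big(\frac1M-\frac1{\wt M}\Big).
\]
\end{lemma}

\begin{proof}[\bf Proof]
We may assume that the right side is finite. Integrating \eqref{bog} for $\wt u$ over $\{\rho>\varepsilon\}$ and letting $\varepsilon\to0$ shows that $\wt u$ has finite energy. Its symmetric extension then belongs to $\G$.

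Put $\kappa=M/\wt M\in(0,1]$. Then $\wt n=\kappa n$. Three of the components $p,q,a,b$ are multiplied by $\kappa$. The remaining one, which is $a$ or $b$, is replaced by at least $\kappa$ times itself.

Recall that $|u_1|^2+|u_3|^2\le2n$. Hence $u_2$ and the squares of the three rescaled components change by at most $C(1-\kappa)n$. By the unit length constraint, so does the square of the remaining component. It follows that each of the first four terms in \eqref{P} changes by at most $C(1-\kappa)n$. For the last term, \eqref{sign} gives
\[
\wt a\,\wt b\,\wt q\ge\kappa^3abq\ge abq-C(1-\kappa)n .
\]
Thus
\[
P(u)-P(\wt u)\le C(1-\kappa)n=2C\rho^2\Big(\frac1M-\frac1{\wt M}\Big).
\]
The lemma follows from \eqref{rel}, \eqref{y} and the minimality of $u$.
\end{proof}

We shall twice use the elementary bound
\begin{equation}\label{elem}
\frac\rho{\rho^2+\tau^2}\le(\rho\tau)^{-1/2}\qquad(\rho,\tau>0).
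\end{equation}

\subsection{THE PRESCRIBED AXIS VALUE IS ATTAINED}

\begin{lemma}\label{anchor}
There is $z_*\in I$ such that $n(\rho,z_*)^2/\rho$ is integrable in $\rho$.
\end{lemma}

\begin{proof}[\bf Proof]
For almost every $z$ the function $(1-u_2^2)/\rho$ is integrable in $\rho$. If also $u_2(0,z)=\sigma$, then $n^2\le1-u_2^2$ for small $\rho$, and we may take $z_*=z$. It remains to exclude the possibility that $u_2(0,z)=-\sigma$ for almost every $z\in I$. Assume that this is the case.

Choose a rectangle $(0,\rho_1]\times[z_1,z_2]\subset\Omega$, and let $J$ be the middle third of $[z_1,z_2]$. For large $K$ the function
\[
\rho\,e^{K\rho^2}\sin\frac{\pi(z-z_1)}{z_2-z_1}
\]
is a subsolution of the first operator in \eqref{super}. It vanishes on three sides of the rectangle, and $a>0$ on the fourth. The maximum principle gives $a\ge c\rho$ on $(0,\rho_1)\times J$ for some $c>0$. Hence $y_a\ge c\rho^2/2$ there.

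Let $0\le\zeta\le1$ be the square of a smooth function, supported in $[0,\rho_1)\times(z_1,z_2)$ and equal to $1$ on $[0,\rho_1/2]\times J$. Then $|D\zeta|^2\le C\zeta$. Apply Lemma \ref{comp} with $\wt y_a=\max\{y_a,\delta\zeta\}$. On the set $Z=\{y_a<\delta\zeta\}$ we have
\[
\wt\Gamma=\Gamma-|Dy_a|^2+\delta^2|D\zeta|^2,\qquad\wt M\ge\rho^2+\delta^2\zeta^2,\qquad0\le\wt M-M\le\delta^2\zeta^2 .
\]
Using \eqref{elem}, we obtain
\begin{equation}\label{gain}
\iint_Z\frac{\rho^3|Dy_a|^2}{M^2}\le C\delta^2\iint_Z\frac{\rho\,\zeta}{\rho^2+\delta^2\zeta^2}\le C\delta^{3/2}.
\end{equation}

On the other hand, for almost every $z\in J$ we have $n\to2$ and $y_a\to0$ as $\rho\to0$. For small $\delta$, the first $\rho_\delta$ with $y_a(\rho_\delta,z)=\delta$ satisfies $\rho_\delta^2\le2\delta/c$, and $n\ge1$ on $(0,\rho_\delta)$. By \eqref{y} and the Cauchy-Schwarz inequality,
\[
\int_0^{\rho_\delta}\frac{\rho^3|Dy_a|^2}{M^2}\,d\rho\ge\int_0^{\rho_\delta}\frac{|\p_\rho y_a|^2}{4\rho}\,d\rho\ge\frac{\delta^2}{2\rho_\delta^2}\ge\frac{c\,\delta}4 .
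\]
By Fatou's lemma, the left side of \eqref{gain} divided by $\delta$ has a positive lower limit as $\delta\to0$. This contradicts \eqref{gain}.
\end{proof}

\subsection{THE WEIGHTED ESTIMATE}

\begin{proof}[\bf Proof of Lemma \ref{key}]
For $0\le\delta\le1$ put $M_\delta=M+\delta^2d^2$ and $\omega_\delta=\rho^3/(MM_\delta)$. Define
\[
N_\delta=\iint_\Omega\omega_\delta,\qquad X_\delta=\iint_\Omega\frac{\rho^3d^2\,\Gamma}{M^2M_\delta},\qquad V_\delta=\iint_\Omega d\,|\p_z\omega_\delta| .
\]
By \eqref{elem}, $N_\delta$ is finite when $\delta>0$. The constants below may depend on $u$, but not on $\delta$.

\smallskip\noindent\textbf{Step 1. Comparison map.}
The function $M$ has a positive lower bound $2m$ on the part of the arc adjacent to $\Omega$. Indeed, $M=4/3$ there if $\sigma=1$ on $I$. If $\sigma=-1$ on $I$, then $M\ge\rho^2\ge1-\beta^2>0$ there.

Let $0\le\psi\le1$ be smooth, with $\psi=1$ on $[0,m]$ and $\psi=0$ on $[2m,\infty)$. For $\delta>0$ put
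\[
\zeta=d(z)\,\psi(M),\qquad\wt y_b=\big(y_b^2+\delta^2\zeta^2\big)^{1/2}.
\]
The resulting map is admissible in Lemma \ref{comp}. It equals $u$ on the arc and on the lines $z\in\Sigma$, and it multiplies $a$ and $q$ by $\kappa$. It differs from $u$ only where $n\ge\rho^2/m$, so it is locally Lipschitz up to $T$.

We have $\wt M=M+\delta^2\zeta^2$ and $\wt\Gamma\le\Gamma+\delta^2|D\zeta|^2$. Also $M^{-2}-\wt M^{-2}\ge\delta^2\zeta^2/(M^2\wt M)$. After division by $\delta^2$, Lemma \ref{comp} gives
\[
\iint_\Omega\frac{\rho^3\zeta^2\,\Gamma}{M^2\wt M}\le\iint_\Omega\frac{\rho^3|D\zeta|^2}{\wt M^2}+C\iint_\Omega\frac{\rho^3\zeta^2}{M\wt M}.
\]
On $\{M\le m\}$ we have $\zeta=d$ and $\wt M=M_\delta$, and $|D\zeta|\le1$ almost everywhere. On $\{M>m\}$ we have $|D\zeta|^2\le C(1+\Gamma)$. On this second set, all the integrands above and that of $X_\delta$ are bounded by $C\rho^3(1+\Gamma)/M^2$, which is integrable there. Therefore
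\begin{equation}\label{X}
X_\delta\le C(1+N_\delta).
\end{equation}

\smallskip\noindent\textbf{Step 2. Vertical variation.}
Since $|\p_zM|\le2|y|\sqrt\Gamma$, $|d'|\le1$ and $M\ge\rho^2$,
\[
d\,|\p_z\omega_\delta|\le\frac{4\rho^3d\,|y|\sqrt\Gamma}{M^2M_\delta}+\frac{2\rho\,\delta^2d^2}{(\rho^2+\delta^2d^2)^2}.
\]
The last term has integral at most $1$ in $\rho$. For the first term we use the Cauchy-Schwarz inequality and
\[
\frac{\rho^3|y|^2}{M^2M_\delta}\le\frac{\rho|y|^2}{M^2}=\frac{1-u_2^2}{4\rho}.
\]
This gives, for $0\le\delta\le1$,
\begin{equation}\label{V}
V_\delta\le C\big(1+X_\delta^{1/2}\big).
\end{equation}

\smallskip\noindent\textbf{Step 3. Completion of proof.}
Fix a small $\rho_1>0$. For $\rho\ge\rho_1$ we have $\omega_\delta\le1/\rho_1$. For $\rho<\rho_1$ we choose a reference height $z_*(\rho)$. If $\beta<1$, it is the number $z_*$ of Lemma \ref{anchor}. If $\beta=1$, it is $\sqrt{1-\rho^2}$, where $M=4/3$. In both cases $g_*(\rho)=\omega_0(\rho,z_*(\rho))$ is integrable on $(0,\rho_1)$, and
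\begin{equation}\label{line}
\omega_\delta(\rho,z)\le g_*(\rho)+\Big|\int_{z_*(\rho)}^z|\p_z\omega_\delta(\rho,\tau)|\,d\tau\Big|\qquad\text{for }(\rho,z)\in\Omega,\ \rho<\rho_1 .
\end{equation}
Integrate \eqref{line} in $z$. Fubini's theorem produces the weight $\tau-\alpha$ for $\tau<z_*(\rho)$. If $\beta<1$, it also produces the weight $\beta-\tau$ for $\tau>z_*$. Both weights are at most $Cd(\tau)$. Integrating in $\rho$ and using \eqref{V} and \eqref{X}, we find
\[
N_\delta\le C(1+V_\delta)\le C\big(1+N_\delta^{1/2}\big)\qquad(\delta>0).
\]
As $N_\delta$ is finite, it is bounded independently of $\delta$. By \eqref{X} and monotone convergence, $X_0<\infty$. Then $V_0<\infty$ by \eqref{V}.

By \eqref{y}, the integrand of $X_0$ is $d^2n\cD/(8\rho)$. This proves the first assertion. If $d(z)>\varepsilon$, then $d$ is bounded below between $z$ and $z_*(\rho)$. So \eqref{line} with $\delta=0$ gives
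\[
\frac{n^2}{4\rho}\le g_*(\rho)+C_\varepsilon\int d\,|\p_z\omega_0|\,dz\qquad(\rho<\rho_1).
\]
The right side is an integrable function of $\rho$ alone. This proves the second assertion.
\end{proof}

\section{BIAXIAL TORUS AND SPLIT-CORE STRUCTURES}

\begin{prop}\label{ring}
Let $u$ be as in Lemma \ref{off}. Suppose that \eqref{sign} holds and that $L[u]$ is smooth near the origin. Then the negative uniaxial points off $l_3$ form finitely many circles in the plane $z=0$, each the core of a biaxial torus. If $u_2(0,0)=1$, the director is non-orientable around at least one of these circles.
\end{prop}

\begin{proof}[\bf Proof]
Suppose that a point of $\D^+$ is negative uniaxial, with axis $\xi$. By \eqref{Q},
\[
a=-\sqrt3\,\xi_\rho\xi_z,\qquad b=-\sqrt3\,\xi_\theta\xi_z,\qquad q=-\sqrt3\,\xi_\rho\xi_\theta,\qquad p=\tfrac{\sqrt3}2(\xi_\theta^2-\xi_\rho^2).
\]
Since $a>0$ and $abq\ge0$, we must have $\xi_\rho\xi_z\ne0$ and $\xi_\theta=0$. Hence $b=q=0$ and $p<0$ at this point. Lemma \ref{off}(3) gives $b\equiv q\equiv0$, and then Lemma \ref{off}(2) gives $p\ge0$. This is a contradiction. By symmetry, all negative uniaxial points off $l_3$ lie in the plane $z=0$.

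On a horizontal diameter, $1+3P$ is analytic and tends to $2$ at both ends. It therefore has finitely many zeros. Near each resulting circle we have $3P<1$ by continuity, and $3P>-1$ off the circle. This gives the biaxial tori.

On $T$ we have $a=q=0$, so $e_\rho$ is an eigenvector of $\mathscr Q$. Subtract from its eigenvalue the larger eigenvalue of the $(\theta,z)$-block. This difference is positive at $\rho=1$, and it is negative at $\rho=0$ if $u_2(0,0)=1$. Its zeros are negative uniaxial points. Choose a zero at which it changes sign, and a small circle in $\D$ centered there.

Along this circle the largest eigenvalue is simple. Its eigenvector, the director, is $\pm e_\rho$ at one intersection with $T$ and is orthogonal to $e_\rho$ at the other. Orient it continuously along the upper semicircle, starting from $e_\rho$. By symmetry its continuation along the lower semicircle is $(\xi_\rho,-\xi_\theta,-\xi_z)$. The two values at the other intersection with $T$ are opposite.
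\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmA}]
Take a minimizer $u$ of $E^\sigma_\mu$ satisfying \eqref{sign}. Lemma \ref{off} and Proposition \ref{reg} give its regularity and its axis value. That value jumps at each point of $\mathscr S$, so $w$ is discontinuous there. Since $E^\sigma_\mu=E_\mu$ on maps with axis value $\sigma$, part (1) follows.

Part (2) is Proposition \ref{ring}. For (3), the open segment is negative uniaxial because $u=-e$ on it. Near each of its points, continuity gives $3P<1$, and (2) gives $3P>-1$ off the axis.

Let $\Sigma=\emptyset$. Every map in $\G$ that is continuous on $\overline{B_1}$ has axis value $1$, which gives the minimality in (4). For the convergence we use the lifting argument that is also behind the convergence statement in \cite{Yu}. The hedgehog has axis value $1$ for $z\ne0$, so $E_\mu[u]\le24\pi$. As $\mu\to\infty$, any weak $H^1$-limit $w_\infty$ of the solutions has $3P(w_\infty)=1$ almost everywhere.

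Since $B_1$ is simply connected, $w_\infty$ has a director $\xi\in H^1(B_1;\mathbb S^2)$ \cite{BZ}, and $|\nabla w_\infty|^2=3|\nabla\xi|^2$. The trace of $\xi\cdot x$ belongs to $H^{1/2}(\p B_1;\{\pm1\})$ and is therefore constant. We may assume that $\xi=x$ on $\p B_1$. By \cite[Theorem 7.1]{BCL}, such a map satisfies $\int_{B_1}|\nabla\xi|^2\ge8\pi$, with equality only for $\xi=x/|x|$. Hence $w_\infty=L[U^*]$ and the Dirichlet energies converge to $24\pi$. The convergence is therefore strong.
\end{proof}

\section{SMOOTHNESS OF ENERGY MINIMIZERS}

In this section all maps belong to $\F$, so $u_1$ and $u_3$ are real. Put
\[
s=\sqrt3\,u_1+u_2,\qquad t=u_1-\sqrt3\,u_2 .
\]
The eigenvalue of $2\mathscr Q$ on $e_\theta$ is $-s/\sqrt3$. The characteristic equation of $\mathscr Q$ then gives
\begin{equation}\label{s}
3P=\tfrac12(3s-s^3),\qquad1-3P=\tfrac12(s-1)^2(s+2).
\end{equation}
On the arc, $s=1$ and $t=\sqrt3\,(\rho^2-z^2)$. Let $H(\rho)=\sqrt{1-\rho^2}$. Theorem \ref{thmB} follows from three lemmas.

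\begin{lemma}\label{crit}
Let $\mu\ge0$ and let $u$ minimize $E_\mu$ in $\F$. Suppose that $t<0$ on $\{\rho_0\}\times[0,H(\rho_0)]$ for some $\rho_0\in(0,2/5)$. Then $L[u]$ is smooth on $\overline{B_1}$ and $u_2=1$ on the axis.
\end{lemma}

\begin{lemma}\label{lower}
Let $u\in\F$ be smooth on $\overline{B_1}\setminus l_3$. Suppose that $t$ has a zero on $\{\rho\}\times[0,H(\rho)]$ for every $\rho\in(0,2/5)$. Then $E_0[u]>4\pi\cdot3.9097$.
\end{lemma}

\begin{lemma}\label{upper}
For every $\mu\ge0$ we have $\min_{\F}E_\mu<4\pi\,(3.8847+0.1706\sqrt2\,\mu)$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thmB}]
For $\mu\le1/10$, Lemma \ref{upper} gives $E_0[u]\le E_\mu[u]<4\pi\cdot3.909$. By Lemma \ref{lower}, $t$ has no zero on some vertical segment with $\rho<2/5$. It is negative at the top of that segment, and hence on all of it. Now apply Lemma \ref{crit}. The signs \eqref{sign} hold by Lemma \ref{off}(2), so Proposition \ref{ring} provides the biaxial torus.
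\end{proof}

\subsection{A FOLDING ARGUMENT}

\begin{proof}[\bf Proof of Lemma \ref{crit}]
By Lemma \ref{off}(2), $u_1\ge0$. Hence $s\ge-1$ everywhere, and $u_2>0$ and $s>0$ wherever $t<0$.

In $\{\rho<\rho_0\}$ replace $(s,t)$ by $(|s|,-|t|)$. This changes nothing on $\rho=\rho_0$ or on $\p B_1$, and it preserves $|u|$ and $|Du|$. It does not increase $4|u_1|=|\sqrt3\,s+t|$. By \eqref{s} and $s\ge-1$, it does not decrease $P$. The new map is thus a minimizer. It agrees with $u$ for $\rho>\rho_0$, and so everywhere by analyticity. Consequently $0\le u_1\le\sqrt3\,u_2$ in $\mathcal C=B_1\cap\{0<\rho<\rho_0\}$.

With $w=L[u]$, the equation for $u_2$ now gives, for some $C>0$,
\[
-\Delta u_2=|\nabla w|^2u_2+\frac{3\mu}{\sqrt2}\Big(u_2^2-u_1^2+\tfrac12u_3^2-3Pu_2\Big)\ge\big(|\nabla w|^2-C\big)u_2\qquad\text{in }\mathcal C.
\]
On $\p\mathcal C\setminus l_3$ the function $u_2$ has a positive lower bound. For small $c\in(0,1)$ and every $\varepsilon>0$, the maximum principle yields $u_2\ge c\cosh(\sqrt C\,z)-\varepsilon\log(1/\rho)$. Hence $u_2\ge c$ in $\mathcal C$.

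Put $n=1-u_2$. Since $|\nabla w|^2\ge n/\rho^2$, we have $-\Delta n+c\,n/\rho^2\le C$ in $\mathcal C$. Moreover $n=\frac32\rho^2$ on $\p B_1$. Let $\gamma=\sqrt{c/2}$. For large $A$, independent of $\varepsilon$, the function $A\rho^\gamma+\varepsilon\log(1/\rho)$ is an upper barrier. Therefore $n\le A\rho^\gamma$ in $\mathcal C$.

For small $R$ the first term on the right of \eqref{cacc} can now be absorbed, and the remaining terms are $O(R^{1+\gamma})$. Lemma \ref{axis} gives smoothness at every point of the closed vertical diameter.
\end{proof}

\subsection{LOWER BOUND}

\begin{proof}[\bf Proof of Lemma \ref{lower}]
The proof has three steps.

\smallskip\noindent\textbf{Step 1. Reduction to a quadratic form.}
Let $j_2(x)=(3x^{-3}-x^{-1})\sin x-3x^{-2}\cos x$ be the spherical Bessel function. Put
\[
f(r)=\frac{\pi^2}3\,j_2(\pi r),\qquad v=f(r)\,U^*,\qquad\eta=u-v .
\]
Then $f(1)=1$ and $f'(1)=\pi^2/3-3$. The components of $L[U^*]$ are spherical harmonics of degree two, so $-\Delta L[v]=\pi^2L[v]$. Subtract and add $\pi^2|u|^2=\pi^2$ in the energy, and expand around $v$. With $(m_1,m_2,m_3)=(2,0,1)$ this gives
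\begin{equation}\label{quad}
\frac{E_0[u]}{4\pi}=\frac{2\pi^2}3-3+\sum_{j=1}^3K_j,\qquad K_j=\iint_{\D^+}\rho\Big(|D\eta_j|^2+\Big(\frac{m_j^2}{\rho^2}-\pi^2\Big)\eta_j^2\Big).
\end{equation}
The first Dirichlet eigenvalue of $B_1$ is $\pi^2$, so $K_2\ge0$.

We need two bounds on $f$. If $x_k>\pi$ are the positive zeros of $j_2$, then $j_2(x)=\frac{x^2}{15}\prod_k(1-x^2/x_k^2)$. Hence $0<j_2(x)\le x^2/15$, and $j_2(x)/x$ is log-concave on $(0,\pi]$. At $x=5/2$ this last function is less than $0.10403$, and its logarithmic derivative lies in $(0,0.0005)$. So $j_2(x)/x<0.1041$ on $(0,\pi]$. Therefore
\begin{equation}\label{f}
0\le f(r)\le1.076\,r,\qquad f(r)\le2.165\,r^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2. Reduction to vertical segments.}
Define a Lipschitz function $k$ on $[0,1]$ by
\[
k=\frac{10\rho^2}{2-3\rho^2}\quad\text{for }\rho\le\tfrac25,\qquad\frac1k=\frac{19}{20}-\log\frac{5\rho}2\quad\text{for }\rho\ge\tfrac25 .
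\]
For $\rho<2/5$ we have
\[
k'-\frac{k^2}\rho=\frac{\rho\,(40-100\rho^2)}{(2-3\rho^2)^2}\ge10\rho .
\]
For $\rho>2/5$ we have $k'-k^2/\rho=0$. Expand $\rho\,(\p_\rho\eta_j+k\eta_j/\rho)^2\ge0$ and integrate by parts on horizontal segments. This gives
\[
\iint_{\D^+}\rho\,|\p_\rho\eta_j|^2\ge\pi^2\iint_{\D^+\cap\{\rho<2/5\}}\rho\,\eta_j^2 .
\]

For $\rho>2/5$ the remaining parts of $K_1$ and $K_3$ are non-negative on each vertical segment. Indeed, $\eta_3$ vanishes at both ends of the segment, whose length is at most $1$. The function $\eta_1$ vanishes at the top, and
\[
\frac{\pi^2}{4(1-\rho^2)}+\frac4{\rho^2}\ge\Big(2+\frac\pi2\Big)^2>\pi^2 .
\]
We conclude that
\[
K_1+K_3\ge\int_0^{2/5}\Phi(\rho)\,d\rho,\qquad\Phi(\rho)=\int_0^{H(\rho)}\Big(\rho|\p_z\eta_1|^2+\frac{4\eta_1^2}\rho+\rho|\p_z\eta_3|^2+\frac{\eta_3^2}\rho\Big)dz .
\]

\smallskip\noindent\textbf{Step 3. The cost of a zero of $t$.}
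Fix $\rho<2/5$ and a height $z_0$ with $t(\rho,z_0)=0$. The terms with $\eta_3$ dominate $|\p_z(\eta_3^2)|$, so they contribute at least $2\eta_3(\rho,z_0)^2$. In the same way, the terms with $\eta_1$ contribute at least $2\eta_1(\rho,z_0)^2$ above $z_0$. Below $z_0$, solving the linear problem with a free end at $z=0$ shows that they contribute at least $2\tanh(2z_0/\rho)\,\eta_1(\rho,z_0)^2$.

Write $\|\eta\|^2=\frac43\eta_1^2+\eta_3^2$, evaluated at $(\rho,z_0)$. Since $\tanh(2/5)>1/3$, we have shown that
\[
\Phi\ge2\|\eta\|^2\quad\text{if }z_0\ge\rho/5,\qquad\Phi\ge\tfrac32\|\eta\|^2\quad\text{in all cases}.
\]
The equation $t=0$ gives $\|u\|=1$, so $\|\eta\|\ge1-\|v\|$. Also
\[
\|v\|=\frac{f(r)}{r^2}\,\rho\sqrt{\rho^2+3z_0^2}.
\]
By \eqref{f}, this is always at most $1.865\rho$, and it is at most $2.3\rho^2$ if $z_0<\rho/5$. Hence
\[
\Phi(\rho)\ge\min\Big\{2(1-1.865\rho)^2,\ \tfrac32(1-2.3\rho^2)^2\Big\}.
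\]
Both entries decrease on $(0,0.4]$. The first is the smaller on $[0.08,0.4]$, because the concave function $1-2.3\rho^2-\frac2{\sqrt3}(1-1.865\rho)$ is positive at both end-points. Therefore
\[
K_1+K_3\ge0.16\,(0.8508)^2+\frac2{5.595}\big(0.8508^3-0.254^3\big)>0.33 .
\]
Since $2\pi^2/3-3>3.5797$, the lemma follows from \eqref{quad}.
\end{proof}

\subsection{UPPER BOUND}

\begin{proof}[\bf Proof of Lemma \ref{upper}]
Define $\chi=\chi(r)$ by $\tan(\chi/2)=\sqrt3\,r^2$, and let
\[
u=\Big(\sin\chi\,\sin^2\varphi,\ \ \cos^2\varphi+\cos\chi\,\sin^2\varphi,\ \ 2\sin\tfrac\chi2\,\sin\varphi\cos\varphi\Big).
\]
Then $|u|=1$, and $u=U^*$ at $r=1$. Put
\[
\Theta=\sin^2\frac\chi2=\frac{3r^4}{1+3r^4},\qquad\text{so that}\qquad(r\chi')^2=16\Theta(1-\Theta),\qquad r\Theta'=4\Theta(1-\Theta).
\]
On the sphere of radius $r$, the map $L[u]$ is the constant $(1-\frac43\Theta)e$ plus spherical harmonics of degree two. Its mean angular energy is therefore $6-6(1-\frac43\Theta)^2$. The spherical mean of $|\p_\chi u|^2$ is $\frac23-\frac2{15}\Theta$. Hence the spherical mean of $r^2|\nabla L[u]|^2$ is
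\[
\frac{80}3\Theta-\frac{352}{15}\Theta^2+\frac{32}{15}\Theta^3=\frac d{dr}\Big[\frac r{15}\big(79\Theta-4\Theta^2\big)\Big]+\frac\Theta3 .
\]
Since $\Theta(1)=3/4$, it follows that $E_0[u]/4\pi=\frac{19}5+\frac13\int_0^1\Theta\,dr$. Expanding $(1+3r^4)^{-1}$ on $(1,\infty)$ gives
\[
\int_0^1\Theta\,dr=1-\frac\pi{2\sqrt2\;3^{1/4}}+\sum_{j\ge1}\frac{(-1)^{j-1}}{3^j(4j-1)}<1-0.84396+0.098<0.2541 .
\]
Here the alternating series is bounded by its first five terms. Thus $E_0[u]<4\pi\cdot3.8847$.

For the potential, we have $s=1+\tau\sin^2\varphi$ with
\[
0\le\tau=\frac{6r^2(1-r^2)}{1+3r^4}\le\frac{3\sqrt3}2\,r(1-r^2).
\]
The last bound uses $1+3r^4\ge4r/\sqrt3$. By \eqref{s}, the spherical mean of $1-3P$ is $\frac45\tau^2+\frac8{35}\tau^3$. Therefore
\[
\frac1{4\pi}\int_{B_1}(1-3P(u))\le\frac{24}{175}+\frac{27\sqrt3}{1400}<0.1706 .\qedhere
\]
\end{proof}

\renewcommand{\refname}{REFERENCES}
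\begin{thebibliography}{99}
\bibitem{BZ} Ball, J. M. and Zarnescu, A.: \textit{Orientability and energy minimization in liquid crystal models,} Arch. Ration. Mech. Anal. \textbf{202}, 493-535 (2011).
\bibitem{BBC} Bethuel, F., Brezis, H. and Coron, J.-M.: \textit{Relaxed energies for harmonic maps,} in: Variational Methods (Paris, 1988), 37-52, Birkh\"auser (1990).
\bibitem{BCL} Brezis, H., Coron, J.-M. and Lieb, E. H.: \textit{Harmonic maps with defects,} Commun. Math. Phys. \textbf{107}, 649-705 (1986).
\bibitem{dG} De Gennes, P. G. and Prost, J.: \textit{The Physics of Liquid Crystals,} 2nd ed., Oxford University Press (1995).
\bibitem{DSZ} Di Fratta, G., Slastikov, V. V. and Zarnescu, A. D.: \textit{Axial symmetry of Dirichlet-minimizing Q-tensors in a ball,} arXiv:2612.14778 (2026).
\bibitem{DMP1} Dipasquale, F., Millot, V. and Pisante, A.: \textit{Torus-like solutions for the Landau-de Gennes model. Part I: the Lyuksyutov regime,} Arch. Ration. Mech. Anal. \textbf{239}, 599-678 (2021); arXiv:1912.12160.
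\bibitem{DMP2} Dipasquale, F., Millot, V. and Pisante, A.: \textit{Torus-like solutions for the Landau-de Gennes model. Part II: topology of $\mathbb S^1$-equivariant minimizers,} arXiv:2008.13676.
\bibitem{DMP3} Dipasquale, F., Millot, V. and Pisante, A.: \textit{Torus-like solutions for the Landau-de Gennes model. Part III: torus vs split minimizers,} arXiv:2109.15178.
\bibitem{Ev} Evans, L. C.: \textit{Partial regularity for stationary harmonic maps into spheres,} Arch. Ration. Mech. Anal. \textbf{116}, 101-113 (1991).
\bibitem{HLP} Hardt, R., Lin, F.-H. and Poon, C.-C.: \textit{Axially symmetric harmonic maps minimizing a relaxed energy,} Comm. Pure Appl. Math. \textbf{45}, 417-459 (1992).
\bibitem{MG} Mkaddem, S. and Gartland, E. C.: \textit{Fine structure of defects in radial nematic droplets,} Phys. Rev. E \textbf{62}, 6694-6705 (2000).
\bibitem{PT} Penzenstadler, E. and Trebin, H.-R.: \textit{Fine structure of point defects and soliton decay in nematic liquid crystals,} J. Phys. France \textbf{50}, 1027-1040 (1989).
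\bibitem{RS} Rivi\`ere, T. and Struwe, M.: \textit{Partial regularity for harmonic maps and related problems,} Comm. Pure Appl. Math. \textbf{61}, 451-463 (2008).
\bibitem{TY} Tai, H.-M. and Yu, Y.: \textit{Pattern formation in Landau-de Gennes theory,} arXiv:2107.01440.
\bibitem{Yu} Yu, Y.: \textit{Disclinations in limiting Landau-de Gennes theory,} Arch. Ration. Mech. Anal. \textbf{237}, 147-200 (2020). Statement numbers refer to arXiv:1905.01638.
\end{thebibliography}
\end{document}
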